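\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\bC}{\mathbb C}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\RE}{Re}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The Smirnov representation in complete Pick spaces]
{A short proof of the Smirnov representation in complete Pick spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Aleman, Hartz, McCarthy and Richter proved that each function in the unit
  ball of a normalized complete Pick space $\cH$ has the form
  $\varphi/(1-\psi)$, where $\varphi$ and $\psi$ are contractive multipliers and
  $\psi$ vanishes at the normalization point. We give a short elementary proof.
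  The values of $\varphi$ and $\psi$ are read off from two linear equations, and
  the norm bounds follow from Pythagoras' theorem in $\cH\otimes\cH$.
\end{abstract}

\maketitle

\section{Introduction}

Each function in the Hardy space $H^2$ is a quotient of two bounded analytic
functions on the unit disc, with an outer denominator. In other words, $H^2$
lies in the Smirnov class $N^+$; see \cite{Duren}. The bounded analytic
functions are the multipliers of $H^2$, and the outer ones among them are those
whose multiplication operator has dense range. The statement therefore makes
sense in other Hilbert function spaces.

Let $\cH$ be a reproducing kernel Hilbert space on a set $X$, with multiplier
algebra $\Mult(\cH)$. Call a multiplier $\theta$ \emph{cyclic} if $\theta\cH$ is
dense in $\cH$, and let $N^+(\cH)$ be the set of quotients of a multiplier by a
cyclic multiplier. The purpose of this note is to give a simpler proof of the
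following theorem of Aleman, Hartz, McCarthy and Richter
\cite[Theorem 1.1]{AHMR17}. We include the joint estimate \eqref{eq:column},
which they stated in \cite{AHMR18}. The terminology is recalled in
Section~\ref{sec:prelim}.

\begin{thm}\label{thm:intro}
  Suppose that $\cH$ is a complete Pick space, normalized at $x_0$. Each $f$ in
  the closed unit ball of $\cH$ can be written as
  \[
    f=\frac{\varphi}{1-\psi},
  \]
  where $\varphi,\psi\in\Mult(\cH)$, $\psi(x_0)=0$, the multiplier $1-\psi$ is
  cyclic and has no zeros, and
  \begin{equation}\label{eq:column}
    \|\varphi h\|^2+\|\psi h\|^2\le\|h\|^2\qquad(h\in\cH).
  \end{equation}
  Thus $\varphi$ and $\psi$ have multiplier norm at most $1$, and
  $\cH\subset N^+(\cH)$.
\end{thm}

For the Drury--Arveson space, the representation goes back to Alpay, Bolotnikov
and Kaptano\u{g}lu \cite[Theorem 10.3]{ABK}. We know of three approaches to the
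general case. The proof in \cite{AHMR17} invokes Leech's theorem for complete
Pick kernels, which in turn rests on a lurking isometry argument and the
realization theory of operator-valued multipliers; see \cite{BTV} and
\cite[Theorem 8.57]{AM02}. Jury and Martin \cite{JM} obtain the inclusion
$\cH\subset N^+(\cH)$, with a different denominator, by lifting to the full Fock
space and applying a noncommutative Beurling theorem.

The most elementary earlier proof, and the closest to ours, is the one in
\cite[Section 3.3]{AHMR18}, which also covers a larger class of spaces. It
develops ideas of Sarason and of Greene, Richter and Sundberg \cite{GRS}, and has
four stages. An auxiliary kernel built from the Sarason function
$V_f(w)=2\langle f,k_wf\rangle-\|f\|^2$ is shown to be positive. When $f$ is a
finite combination of kernel functions, the Schur product theorem turns this into
an operator inequality. A Cayley transform and a dense range argument then give
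the multipliers. Finally, a weak limit handles general $f$.

The proof below treats an arbitrary unit vector $f$ directly. We insert the
orthogonal projection onto $f^\perp$ into the equation satisfied by the kernel
functions. This defines $\varphi$ and $\psi$, and the identity
$f=\varphi+f\psi$ follows by linearity. Computing the norm of one tensor in two
ways then gives \eqref{eq:column}. We use neither Leech's theorem nor the
Sarason function, and there is no Schur product, Cayley transform or
approximation of $f$. The only result we quote is the usual description of
complete Pick kernels, Theorem~\ref{thm:kernel}, from which all the proofs above
also start.

The ingredients have precedents. On $H^2$, Hitt \cite{Hitt} and Sarason
\cite{Sarason} combined the backward shift with the projection onto the
complement of a unit vector in their work on nearly invariant subspaces. The
cancellation that ends our estimate is the familiar energy balance for transfer
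functions, as in \cite{BTV}. For $\|f\|=1$, our multipliers turn out to be those
of \cite{AHMR18}; see Remark~\ref{rem:formula}. What is new is the way they are
produced and estimated.

\section{Preliminaries}\label{sec:prelim}

\subsection{Kernels and multipliers}

We write $k$ for the kernel of $\cH$ and $k_w=k(\cdot,w)$. Inner products are
linear in the first variable. A multiplier $\theta$ acts on $\cH$ by a bounded
operator $M_\theta$, whose norm is the multiplier norm of $\theta$, and
$M_\theta^*k_w=\ol{\theta(w)}k_w$. The space is \emph{normalized at $x_0$} if
$k_{x_0}$ is the constant function $1$. In that case $\|1\|=1$, and a function is
orthogonal to $1$ precisely when it vanishes at $x_0$. All tensor products are
Hilbert space tensor products.

\subsection{The Pick property}

The space $\cH$ is a \emph{complete Pick space} if, for all $n$ and $m$, points
$z_1,\dots,z_n\in X$ can be sent to $m\times m$ matrices $W_1,\dots,W_n$ by a
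contractive matrix-valued multiplier whenever the block matrix
$[k(z_i,z_j)(I-W_iW_j^*)]$ is positive semidefinite. We need the necessity half
of the characterization due to McCullough \cite{McCullough}, Quiggin
\cite{Quiggin}, and Agler and McCarthy \cite{AM00}; see \cite{Knese} for a short
proof. Its conclusion is often taken as the definition.

\begin{thm}\label{thm:kernel}
  If $\cH$ is a complete Pick space, normalized at $x_0$, then there are a
  Hilbert space $\cE$ and vectors $e_w\in\cE$, $w\in X$, such that $\|e_w\|<1$,
  $e_{x_0}=0$ and
  \[
    k(z,w)=\frac1{1-\langle e_w,e_z\rangle}\qquad(z,w\in X).
  \]
\end{thm}

From now on $\cH$ is such a space, and we put $b_w(z)=\langle e_w,e_z\rangle$.
Then $b_{x_0}=0$, each $b_w$ vanishes at $x_0$, and
\begin{equation}\label{eq:kernel}
  k_w=1+b_wk_w.
\end{equation}
The next lemma is a tensor form of the standard fact that the coordinates of the
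map in Theorem~\ref{thm:kernel} give a contractive row multiplier; compare
\cite[Lemma 2.1]{AHMR18}.

\begin{lem}\label{lem:A}
  Each $b_w$ is a multiplier of norm less than $1$, and there is a contraction
  $A$ on $\cH\otimes\cH$ with
  \[
    A(k_w\otimes g)=k_w\otimes b_wg\qquad(w\in X,\ g\in\cH).
  \]
\end{lem}

\begin{proof}
  By \eqref{eq:kernel}, $\langle k_w\otimes e_w,k_z\otimes e_z\rangle=k(z,w)-1$.
  Hence, for finite sums,
  \[
    \Big\|\sum_i c_i\,k_{w_i}\otimes e_{w_i}\Big\|^2
    =\Big\|\sum_i c_ik_{w_i}\Big\|^2-\Big|\sum_i c_i\Big|^2 .
  \]
  So $Sk_w=k_w\otimes e_w$ and $Tk_w=e_w\otimes k_w$ define contractions
  $S:\cH\to\cH\otimes\cE$ and $T:\cH\to\cE\otimes\cH$. Pairing with $k_z$ shows
  that $T^*(e_w\otimes g)=b_wg$. Thus $b_w$ is a multiplier of norm at most
  $\|e_w\|<1$, and we may take $A=(I\otimes T^*)(S\otimes I)$.
\end{proof}

\subsection{Cyclic multipliers}

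For the denominator we use a slightly shortened form of the argument in
\cite[Section 2.3]{AHMR17}.

\begin{lem}\label{lem:cyclic}
  If $\psi$ is a contractive multiplier with $\psi(x_0)=0$, then $1-\psi$ has no
  zeros and is cyclic.
\end{lem}

\begin{proof}
  If $M_\psi^*h=h$, then $\psi h=h$, because
  $\|\psi h-h\|^2=\|\psi h\|^2-\|h\|^2\le0$. If $\psi(w)=1$, this applies to
  $h=k_w$, and evaluation at $x_0$ gives $0=1$. So $1-\psi$ has no zeros.
  Therefore $M_\psi^*h=h$ forces $h=0$, that is, $M_{1-\psi}$ has dense range.
\end{proof}

\section{Proof of Theorem \ref{thm:intro}}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
  If $f=0$, take $\varphi=\psi=0$. Otherwise we may assume that $\|f\|=1$, since
  a representation of $f/\|f\|$ gives one of $f$ on multiplying $\varphi$ by
  $\|f\|\le1$. Let $P$ be the orthogonal projection onto $f^\perp$, so that
  $g=\langle g,f\rangle f+Pg$ for $g\in\cH$.

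  \smallskip
  \emph{The representation.}
  By Lemma~\ref{lem:A}, $\|M_{b_w}P\|<1$, so $I-M_{b_w}P$ is invertible. Let
  $p_w,q_w\in\cH$ be the solutions of
  \begin{equation}\label{eq:pq}
    (I-M_{b_w}P)\,p_w=1,\qquad (I-M_{b_w}P)\,q_w=b_wf,
  \end{equation}
  and define
  \[
    \varphi(w)=\langle f,p_w\rangle,\qquad \psi(w)=\langle f,q_w\rangle .
  \]
  Since $b_{x_0}=0$, we have $\psi(x_0)=0$. Substituting
  $k_w=\ol{f(w)}f+Pk_w$ on the right of \eqref{eq:kernel} gives
  \[
    (I-M_{b_w}P)\,k_w=1+\ol{f(w)}\,b_wf .
  \]
  Hence $k_w=p_w+\ol{f(w)}q_w$, and pairing with $f$ yields
  \begin{equation}\label{eq:rep}
    f(w)=\varphi(w)+f(w)\psi(w).
  \end{equation}

  \smallskip
  \emph{The estimate.}
  Take finitely many points $w_i\in X$ and scalars $s_i,t_i$, and let
  $y_i=s_ip_{w_i}+t_iq_{w_i}$. By \eqref{eq:pq},
  \begin{equation}\label{eq:y}
    \langle y_i,f\rangle f+Py_i=y_i=s_i\cdot 1+b_{w_i}(t_if+Py_i).
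  \end{equation}
  Put
  \[
    u=\sum_i s_ik_{w_i},\quad v=\sum_i t_ik_{w_i},\quad
    r=\sum_i\langle y_i,f\rangle k_{w_i},\quad Z=\sum_i k_{w_i}\otimes Py_i .
  \]
  Tensoring \eqref{eq:y} on the left with $k_{w_i}$ and summing, we obtain
  \[
    r\otimes f+Z=u\otimes1+A(v\otimes f+Z).
  \]
  Each of the three sums in this identity is orthogonal. Indeed, $Z$ lies in
  $\cH\otimes f^\perp$, while $A(v\otimes f+Z)$ lies in $\cH\otimes1^\perp$
  because every $b_{w_i}$ vanishes at $x_0$. As $A$ is a contraction and
  $\|f\|=\|1\|=1$,
  \[
    \|r\|^2+\|Z\|^2\le\|u\|^2+\|v\|^2+\|Z\|^2 ,
  \]
  and so $\|r\|^2\le\|u\|^2+\|v\|^2$.

  Now $\langle y_i,f\rangle=s_i\ol{\varphi(w_i)}+t_i\ol{\psi(w_i)}$, and the
  kernel functions span a dense subspace. Thus $(u,v)\mapsto r$ is well defined
  and extends to a contraction $C:\cH\oplus\cH\to\cH$ with
  \[
    C(k_w,0)=\ol{\varphi(w)}k_w,\qquad C(0,k_w)=\ol{\psi(w)}k_w .
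  \]
  By the reproducing property, $C^*h=(\varphi h,\psi h)$ for all $h\in\cH$.
  Therefore $\varphi$ and $\psi$ are multipliers and \eqref{eq:column} holds.

  By Lemma~\ref{lem:cyclic}, $1-\psi$ is cyclic and has no zeros, so
  \eqref{eq:rep} gives $f=\varphi/(1-\psi)$. Since $N^+(\cH)$ is closed under
  scalar multiples, it contains $\cH$.
\end{proof}

\begin{rem}\label{rem:formula}
  Although the proof does not require it, the multipliers can be computed. Let
  $\|f\|=1$ and $g=f+Pq_w$. Then $q_w=b_wg$ by \eqref{eq:pq}, while
  $q_w=\ol{\psi(w)}f+Pq_w$. It follows that $(1-b_w)g=(1-\ol{\psi(w)})f$, so
  $g=(1-\ol{\psi(w)})k_wf$. Here $k_w=(1-b_w)^{-1}$ is a multiplier by
  Lemma~\ref{lem:A}. Since $\langle f,g\rangle=1$, we find that
  $(1-\psi(w))\langle f,k_wf\rangle=1$. In terms of the Sarason function,
  \[
    \psi=\frac{V_f-1}{V_f+1},\qquad \varphi=\frac{2f}{V_f+1},
  \]
  which are the formulas of \cite[Theorem 1.1(ii)]{AHMR18}.
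\end{rem}

\end{document}
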